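\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=26mm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ball}{Ball}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}

\title{Constant-Factor Approximation for Cluster-Aware Clustering\\ with Orlicz Inner Norms and Arbitrary Outer Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $(f,g)$-Clustering, we are given clients and facilities in a metric space, an integer $k$, and two monotone symmetric norms. We open at most $k$ facilities and assign every client to one of them. A cluster costs the inner norm $f$ of its distances, and the objective is the outer norm $g$ of the cluster costs. Herold, Kipouridis, and Spoerhase \cite{HKS1} asked whether a constant factor is achievable for $f=\ell_\infty$ and arbitrary $g$, that is, for minimizing any norm of the cluster radii. They obtained $\Oh(\log k)$ for this case, and later $\Oh(k)$ for general $f$ \cite{HKS2}.

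We answer their question affirmatively, and for a much larger class of inner norms. We give a randomized polynomial-time $\Oh(1)$-approximation whenever $f$ is an Orlicz norm and $g$ is an arbitrary monotone symmetric norm. This covers all $\ell_p$ norms and all top-$t$ norms as inner norms. The factor is an absolute constant, and at most $k$ facilities are opened.

We locate the most expensive clusters by extending the dual-guided sampling that Blauth and Pr\"u\ss ner \cite{BP} introduced for Non-Uniform $k$-Center. The other clusters are obtained by a rounding procedure in which sampled facilities take over the clients of fractional ones. The case of an arbitrary inner norm remains open.
\end{abstract}

\section{Introduction}

Many clustering objectives are computed in two steps: each cluster receives a cost, and these costs are then aggregated. Herold, Kipouridis, and Spoerhase \cite{HKS1} captured this in the \emph{$(f,g)$-Clustering} problem. The input consists of clients $P$, facilities $F$, a metric $d$ on $P\cup F$, and an integer $k\le|F|$. We write $n:=|P|+|F|$. A solution is a set $S\subseteq F$ with $|S|\le k$ together with an assignment of $P$ to $S$. The \emph{cost} of $i\in S$ is the \emph{inner norm} $f$ of the vector of distances from $i$ to its clients. We minimize the \emph{outer norm} $g$ of the vector of these costs. Both norms are monotone and symmetric, and vectors are padded with zeros where necessary.

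One may think of the facilities as depots. The inner norm measures the burden on one depot, which could be its longest trip, its total mileage, or something in between. The outer norm says how to weigh the total burden against its even distribution. Choosing each norm from $\{\ell_1,\ell_\infty\}$ gives $k$-Median, $k$-Supplier, Min-Sum of Radii, and Min-Load $k$-Clustering.

Arbitrary outer norms are difficult even for $f=\ell_\infty$, where a cluster costs its radius. For this case, \cite{HKS1} gives an $\Oh(\log k)$-approximation. It also gives a constant factor with $\Oh(k)$ instead of $k$ facilities, by a reduction to Non-Uniform $k$-Center \cite{CGK}, and asks whether a constant factor is possible with $k$ facilities. For other inner norms, such as the sum of the $t$ largest distances, the bound for arbitrary $g$ is $\Oh(k)$ \cite{HKS2}.

In this paper, $f$ is an \emph{Orlicz norm}, meaning that
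\[
 f(v)=\inf\Bigl\{T>0:\ \sum_j\psi(|v_j|/T)\le1\Bigr\}
\]
for a nonzero convex function $\psi\colon\mathbb{R}_{\ge0}\to\mathbb{R}_{\ge0}$ with $\psi(0)=0$. Rescaling the argument of $\psi$ only rescales $f$, so we assume $\psi(1)=1$. We also assume that $\psi$ takes rational values on rationals and can be evaluated in polynomial time. The norm $g$ is given by a value oracle.

\subsection{Main results}

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time $\Oh(1)$-approximation algorithm for $(f,g)$-Clustering, where $f$ is any Orlicz norm and $g$ is any monotone symmetric norm.
\end{theorem}

The factor depends on neither $f$ nor $g$. The output is always feasible, and the guarantee holds with probability at least $1-2^{-n}$. The usual inner norms are within a constant factor of Orlicz norms that meet our assumptions (Appendix~\ref{app:norms}). This gives the following consequence.

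\begin{corollary}\label{cor:main}
For every monotone symmetric outer norm, $(f,g)$-Clustering has a randomized polynomial-time $\Oh(1)$-approximation if $f$ is an $\ell_p$ norm with $1\le p\le\infty$ or a top-$t$ norm. In particular, this holds for minimizing any monotone symmetric norm of the radii of $k$ balls covering the clients.
\end{corollary}

The last sentence settles the question of \cite{HKS1}. Table~\ref{tab} compares our guarantee with the bounds of \cite{HKS1,HKS2}. A constant loss is unavoidable, since the special case $k$-Supplier is NP-hard to approximate within any factor below $3$ \cite{HS}.

\begin{table}[h]
\centering
\begin{tabular}{@{}llll@{}}\toprule
inner norm & outer norm & \cite{HKS1,HKS2} & this paper\\\midrule
$\ell_\infty$ & arbitrary & $\Oh(\log k)$ & $\Oh(1)$\\
$\ell_p$ & arbitrary & $\Oh(\min\{k,n^{1/p}\log k\})$ & $\Oh(1)$\\
top-$t$, Orlicz & arbitrary & $\Oh(k)$ & $\Oh(1)$\\\bottomrule
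\end{tabular}
\caption{Approximation factors with at most $k$ open facilities.}\label{tab}
\end{table}

Our constant is very large, and we make no attempt to reduce it. The follow-up paper \cite{HKS2} asks for constant factors for a broad range of pairs $(f,g)$. Theorem~\ref{thm:main} provides them when $f$ is an Orlicz norm. It does not cover general ordered or symmetric inner norms.

\subsection{Techniques and proof ideas}

As in \cite{CS}, we guess the sorted cluster costs of an optimum solution up to a constant factor in the objective. This yields $\Oh(\log k)$ \emph{levels} with geometrically decreasing costs and geometrically increasing numbers of clusters. We may exceed the number of clusters of each level by a constant factor, but we may not exceed the total number $k$. The Orlicz structure makes the cost bound of a cluster a linear constraint, so there is a natural LP.

Our rounding of this LP has an additive error, which the levels with few clusters cannot absorb. These levels contain up to $(\log\log n)^3$ clusters, so trying all of their centers takes superpolynomial time. Blauth and Pr\"u\ss ner \cite{BP} meet the same obstacle in Non-Uniform $k$-Center. They observe that if the remaining points cannot be covered fractionally by small balls, then the LP dual is a distribution with constant mass on the large optimal balls that have not been found yet. A point sampled from such a ball can replace its center.

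We use this idea with two changes. First, the number of facilities must be met exactly, so we keep the expensive clusters in the LP. We limit how much any one client relies on those that have not been located, and we sample from the dual of this requirement. Second, one sampled client is no longer enough to replace a center. A cluster may contain a few distant clients and many close ones, and a sample locates the center only up to its own distance. We show that only a few degrees of precision matter, namely those given by the distances between the expensive centers. Thus $(\log\log n)^{\Oh(1)}$ samples suffice.

The rounding has two stages. The first stage chooses $k$ facilities. We cluster the fractional solution into cells of weight almost one or more, and close a small fraction of these cells. The natural LP is too weak for this \cite{GG}, so we add inequalities that describe how an empty cell is served. We sample from these descriptions a constant number of times, which closes at least as many cells as the LP does in expectation.

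The second stage assigns levels to the chosen facilities. We pool the distant clients of a fractional facility at a facility nearby. Its close clients are interchangeable when seen from further away. Hence a sampled facility that serves a fraction of them can instead serve this fraction of each of them. This lets us scale the fractional facility down. After $\Oh(\log\log n)$ rounds, the remaining weight is negligible.

\subsection{Further related work}

Chakrabarty and Swamy \cite{CS} gave a constant factor for minimizing one norm of all client distances, an objective that ignores the partition into clusters. For cluster-aware objectives, \cite{HKS1} gives factors $13.5+\varepsilon$ for top-$t$ inner norms with $g=\ell_1$, and $18+\varepsilon$ for $f=\ell_\infty$ with ordered outer norms. For arbitrary $f$ and $g=\ell_1$, \cite{HKS2} gives $\Oh(\log^2n)$. Buchem, Ettmayr, Rosado, and Wiese \cite{BERW} obtained $3+\varepsilon$ for Min-Sum of Radii, and Gadekar \cite{Gad} studied general norms of the radii in the parameterized setting. Min-Load $k$-Clustering was studied by Ahmadian et al.\ \cite{ABF} and by Gamlath and Grinberg \cite{GG}, who obtained a factor $\Oh(1/\varepsilon^2)$ with $(1+\varepsilon)k$ facilities. Without the triangle inequality, nested norm objectives are hard to approximate within $o(\log n)$ \cite{DLR}.

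Besides \cite{BP}, we draw on several known techniques.
\begin{itemize}
\item Rounding two intervals of levels separately and enumerating the rest follows \cite{ABZ,BP}.
\item Our clustering of fractional solutions is a variant of those in \cite{CGTS,GG}. Chaining the children in a nearest-neighbor tree appears in \cite{BFRS}.
\item We add inequalities by round-or-cut \cite{CFLP,ASS} and discard conflicting samples by alteration \cite{BKNS}.
\item We control several submodular functions at once by selecting influential elements first \cite{CVZ,Udw}.
\end{itemize}
Our second stage is also related in spirit to quasi-uniform sampling \cite{Var} and to iterative randomized rounding \cite{BGH}.

\subsection{Outline}

Section~\ref{sec:outline} sets up the LP, states the main lemmas, and presents the algorithm. Section~\ref{sec:enum} analyzes the enumeration, and Section~\ref{sec:round} contains the two rounding stages. The routine reductions are in the appendix.

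\section{High-level outline of our approach}\label{sec:outline}

We treat $P$ and $F$ as disjoint nonempty sets and assume $n\ge16$. Logarithms have base two, and $\Oh(\cdot)$ hides only absolute constants. We assume that exact samples from rational distributions are available. Let $\Ball(v,r):=\{i\in F:d(v,i)\le r\}$, and fix
\[
\gamma:=1/16 .
\]
Note that $f(v)\le T$ holds if and only if $\sum_j\psi(v_j/T)\le1$, and that this implies $v_j\le T$ for all $j$. By convexity, $\sum_j\psi(v_j/T)\le H$ with $H\ge1$ implies $f(v)\le HT$.

\subsection{Reduction to compressed instances}

\begin{definition}
A \emph{compressed instance} consists of $(P,F,d,k,\psi)$ and \emph{targets} $T_1\ge\dots\ge T_k$ such that
\begin{itemize}
\item distinct points have distance at least $1$, and
\item the targets are powers of two in $[1,4n^3]$, and $T_a$ depends only on $\lfloor\log a\rfloor$.
\end{itemize}
It is \emph{feasible} if there are distinct facilities $o_1,\dots,o_k$ and an assignment of the clients to them in which each $o_a$ has cost at most $T_a$.
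\end{definition}

We call $a\in[k]$ a \emph{rank}. Let $\tau_1>\dots>\tau_L$ be the distinct targets. Rank $a$ has \emph{level} $\ell$ if $T_a=\tau_\ell$. Let $K_\ell$ be the number of ranks of level at most $\ell$. For $\ell<L$, the number $K_\ell+1$ is a power of two. Therefore
\begin{equation}\label{eq:geo}
\tau_\ell\ge2\tau_{\ell+1},\qquad K_\ell\ge2^{\ell-1},\qquad K_1+\dots+K_\ell\le3K_\ell .
\end{equation}

\begin{lemma}\label{lem:reduction}
Given an instance with optimum value $\OPT>0$, we can list polynomially many compressed instances on the same points with the following property. After a rescaling of the original metric, one of them is feasible, has no smaller distances than the original instance, and satisfies $g(T)\le9\,\OPT$.
\end{lemma}

The proof is in Appendix~\ref{app:reduction}.

\subsection{Our approximation guarantee}

\begin{theorem}\label{thm:compressed}
There is a randomized polynomial-time algorithm that, given a feasible compressed instance, returns with probability $n^{-\Oh(1)}$ a solution whose cost vector $c$ satisfies $g(c)\le\Oh(1)\cdot g(T)$ for every monotone symmetric norm $g$.
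\end{theorem}

Appendix~\ref{app:reduction} derives Theorem~\ref{thm:main} from this statement. From now on, we fix a feasible compressed instance and a witnessing solution with facilities $o_1,\dots,o_k$. It suffices to assign the clients fractionally, in the following sense.

\begin{definition}
A \emph{plan} on $S\subseteq F$ specifies amounts $u_{sj}\ge0$ for pairs $s=(i,\ell)\in S\times[L]$ and clients $j$. We write $d(s,j):=d(i,j)$. The \emph{coverage} of $j$ is $\sum_su_{sj}$, and a pair is \emph{active} if it has a positive amount. For $\beta\ge1$, the plan is \emph{$\beta$-bounded} if, for every level $\ell$,
\begin{itemize}
\item at most $\beta K_\ell$ pairs of level $\ell$ are active, and
\item every pair $s$ of level $\ell$ has positive amounts only within distance $\beta\tau_\ell$, and
\[
\sum_ju_{sj}\,\psi\bigl(d(s,j)/(\beta\tau_\ell)\bigr)\le\beta .
\]
\end{itemize}
\end{definition}

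The sum of a $\beta$-bounded and a $\beta'$-bounded plan is $(\beta+\beta')$-bounded. We prove the next lemma in Appendix~\ref{app:plans}.

\begin{lemma}\label{lem:plan}
Let $|S|\le k$. Given an $\Oh(1)$-bounded plan on $S$ in which every client has coverage at least $1/64$, we can efficiently find a solution as in Theorem~\ref{thm:compressed}.
\end{lemma}

\subsection{Roundable fractional solutions}

In the following LP, $y_{ia}$ indicates that facility $i$ has rank $a$, and $x_{iaj}$ that it also serves client $j$.
\begin{equation}\label{eq:lp}
\begin{aligned}
&\sum_iy_{ia}=1\quad\forall a,\qquad \sum_ay_{ia}\le1\quad\forall i,\qquad \sum_{i,a}x_{iaj}=1\quad\forall j,\\
&\sum_j\psi\bigl(d(i,j)/T_a\bigr)\,x_{iaj}\le y_{ia}\quad\forall i,a,\\
&0\le x_{iaj}\le y_{ia}\quad\forall i,a,j,\qquad x_{iaj}=0\ \text{ if }d(i,j)>T_a .
\end{aligned}
\end{equation}
Let $(x^*,y^*)$ be the integral point given by our fixed solution. For $X\subseteq F$, write $y_a(X):=\sum_{i\in X}y_{ia}$ and $y(X):=\sum_ay_a(X)$. We can round solutions of \eqref{eq:lp} that have two further properties. The first one refers to the following clustering procedure.

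Let $X$ be a set of points with finite radii $\rho(v)\ge0$. Scan $X$ by nondecreasing radius, and make $v$ a \emph{center} if its distance to every earlier center exceeds $2\rho(v)$. The \emph{cell} $V_c$ of a center $c$ consists of the points of $X$ whose nearest center is $c$. All ties are broken by a fixed order.

\begin{lemma}\label{lem:group}
The closed balls of radius $\rho(c)$ around the centers are disjoint, and $V_c$ contains every point of $X$ in the ball of $c$. Moreover, given weights $\mu_v\in[0,W]$, we can split each cell $V_c$ into groups of weight at most $W$ and choose a \emph{host} in each group such that
\begin{itemize}
\item $c$ is a host, and each $v\in V_c$ is within distance $2d(v,c)\le4\rho(v)$ of its host, and
\item there is one group if $\mu(V_c)\le W$, and there are at most $1+2\mu(V_c)/W$ otherwise.
\end{itemize}
\end{lemma}
\begin{proof}
Two centers are more than twice the larger of their radii apart, which gives the first sentence. Every $v$ has a center within distance $2\rho(v)$. List $V_c$ by nondecreasing distance from $c$, and cut the list greedily into maximal consecutive groups of weight at most $W$. Let the first member of each group be its host. The host of $v$ is no further from $c$ than $v$ is, and any two consecutive groups have total weight above $W$.
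\end{proof}

For a solution $(x,y)$ of \eqref{eq:lp} and $v\in P\cup F$, let $\rho(v)$ be the smallest $r$ with $y(\Ball(v,r))\ge1-\gamma$. Note that $\rho(v)\le\rho(v')+d(v,v')$. Let $Z(y)$ be the set of centers obtained for $X=F$ and these radii. Each of their cells has $y(V_c)\ge1-\gamma$.

\paragraph{The closing system.}
We may have $|Z(y)|>k$, and then some cells must remain empty. The following linear system describes how their clients are served. It is defined for any nonempty $Z\subseteq F$, where the cells $V_c$ again partition $F$ by nearest center.

Let $\Delta_c$ be the distance from $c$ to the nearest other center, with $\Delta_c=\infty$ if $|Z|=1$. The \emph{private clients} of $c$ are $P_c:=\{j\in P:d(j,c)<\Delta_c/4\}$. These sets are disjoint. A facility $i\notin V_c$ has $d(i,c)\ge\Delta_c/2$, so
\begin{equation}\label{eq:private}
\tfrac12d(i,c)\le d(i,j)\le\tfrac32d(i,c)\qquad\text{for all }j\in P_c,\ i\notin V_c .
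\end{equation}

Each pair $(i,a)$ has two \emph{copies}, a \emph{first} and an \emph{extra} one. A \emph{resource} is one of the following sets: the first copies in one cell, the extra copies at one facility, or all copies of one rank. Every copy lies in exactly two resources. For a copy $e$ of $(i,a)$, call $(e,c)$ \emph{admissible} if $P_c\ne\emptyset$, $i\notin V_c$, and $d(i,c)\le2T_a$. In this case, let
\[
\lambda_{ec}:=|P_c|\cdot\psi\bigl(d(i,c)/(2T_a)\bigr).
\]
We say that $y$ satisfies the \emph{closing system for $Z$} if there are nonnegative numbers $\eta_e$ for the copies, $z_c$ for the centers, and $\xi_{ec}$ for the admissible pairs such that
\begin{enumerate}
\item[(C1)] the $\eta$-values of the two copies of $(i,a)$ sum to $y_{ia}$;
\item[(C2)] the $\eta$-values of the first copies in $V_c$ sum to $1-z_c$;
\item[(C3)] $\sum_e\xi_{ec}=z_c$ whenever $P_c\ne\emptyset$;
\item[(C4)] $\xi_{ec}\le\eta_e$ for every admissible pair, and $\sum_c\lambda_{ec}\xi_{ec}\le\eta_e$ for every copy $e$;
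\item[(C5)] $\sum_{e\in A}\lambda_{ec}\xi_{ec}\le z_c$ for every center $c$ and every resource $A$.
\end{enumerate}
Together with \eqref{eq:lp}, this implies $\eta(A)\le1$ for every resource $A$.

\begin{lemma}\label{lem:valid}
The vector $y^*$ satisfies the closing system for every $Z$.
\end{lemma}
\begin{proof}
In each cell that contains open facilities, use the first copy for one of them and the extra copy for the others. Let $z_c=1$ if $V_c$ contains no open facility, and let $z_c=0$ otherwise. If $z_c=1$, let $\xi_{ec}$ be the fraction of $P_c$ served by $e$. All other $\xi$-values are zero. By \eqref{eq:private}, only admissible pairs are used, and $\sum_c\lambda_{ec}\xi_{ec}$ is at most the sum of $\psi(d(o_a,j)/T_a)$ over the clients of the corresponding facility $o_a$. This sum is at most one, which gives (C4). It also gives (C5), because each resource contains at most one copy in use.
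\end{proof}

\paragraph{Thin assignments.}
Call a level $\ell$ and its ranks \emph{large} if $K_\ell\le(\log\log n)^3$. The large ranks are $1,\dots,q$ for some $0\le q\le(\log\log n)^3$. A triple $(i,a,j)$ with $x_{iaj}>0$ is \emph{thin} if $a$ is large and
\[
y_a\bigl(\Ball(j,32\,d(i,j))\bigr)<\gamma/4 .
\]

\begin{definition}
A solution $(x,y)$ of \eqref{eq:lp} is \emph{roundable} if $y$ satisfies the closing system for $Z(y)$, and the thin triples of each client have total $x$-value at most $\gamma/2$.
\end{definition}

\begin{lemma}\label{lem:rounding}
Given a roundable solution, a randomized polynomial-time algorithm finds with probability $n^{-\Oh(1)}$ a set $S$ with $|S|\le k$ and an $\Oh(1)$-bounded plan on $S$ in which every client has coverage at least $1/64$.
\end{lemma}

We prove this in Section~\ref{sec:round}.

\subsection{A primal-dual enumeration approach}

A \emph{distance table} is a symmetric $q\times q$ matrix $D$ with zero diagonal whose other entries lie in $\{1,2,4,\dots,8\tau_1\}\cup\{\infty\}$. It is \emph{correct} if the following holds for all $a\ne b$. If $d(o_a,o_b)\le8\tau_1$, then $D_{ab}$ is this distance rounded up to a power of two, and otherwise $D_{ab}=\infty$. The \emph{critical radii} are
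\[
\mathcal R:=\{\tau_1\}\cup\{D_{ab}/16:\ 0<D_{ab}<\infty\}.
\]

\begin{definition}
A \emph{search state} $C$ consists of a distance table and, for each large rank $a$, a radius $r_a\in\mathcal R\cup\{\infty\}$. If $r_a$ is finite, the state also contains a client $u_a$. It is \emph{consistent} if the table is correct and $d(u_a,o_a)\le r_a$ whenever $r_a$ is finite.
\end{definition}

Let $Q(C)$ be the set of solutions of \eqref{eq:lp} that also satisfy
\begin{align}
y_{ia}&=0&&\text{if }r_a<\infty\text{ and }d(i,u_a)>r_a,\label{eq:support}\\
\sum_{a\le q:\,D_{ab}\le r}\ \sum_{i\in\Ball(j,r)}x_{iaj}&\le y_b\bigl(\Ball(j,2r)\bigr)&&\forall\,b\le q,\ j\in P,\ r\in\{16\,d(i,j):i\in F\}.\label{eq:together}
\end{align}
If $C$ is consistent, then $(x^*,y^*)\in Q(C)$. Indeed, if $o_a$ serves $j$ within distance $r$ and $D_{ab}\le r$, then $o_b\in\Ball(j,2r)$.

Let $r_a^-$ be the largest element of $\mathcal R\cup\{0\}$ that is smaller than $r_a$. The \emph{exposure} of a client $j$ is
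\[
\chi_j(x):=\sum_{a\le q}\ \sum_{i\in\Ball(j,r_a^-)}x_{iaj}.
\]
A client with $\chi_j(x^*)=1$ locates some $o_a$ more precisely than the current state does. The next lemma is our version of the key step of \cite{BP}. Either all exposures can be made small, or the dual points us to such a client.

\begin{lemma}\label{lem:search}
Given a search state $C$, we can compute in polynomial time one of the following.
\begin{enumerate}
\item[(i)] A point $(x,y)\in Q(C)$ such that $y$ satisfies the closing system for $Z(y)$ and $\chi_j(x)\le\gamma/4$ for all $j$.
\item[(ii)] A probability distribution $w$ on $P$ such that $\sum_jw_j\chi_j(x^*)>\gamma/4$ if $C$ is consistent.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:thin}
If $C$ is consistent, then every point as in Lemma~\ref{lem:search}(i) is roundable.
\end{lemma}

\subsection{Randomized enumeration}

These two lemmas lead to Algorithm~\ref{alg}. If some step cannot be carried out, or if the result is not a solution with at most $k$ facilities, the algorithm reports failure.

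\begin{algorithm}[h]
\caption{\textsc{DualGuidedClustering}}\label{alg}
\begin{algorithmic}[1]
\State Choose a distance table uniformly at random, and set $r_a:=\infty$ for all $a\le q$.
\For{$q^3+1$ iterations}
 \State Apply Lemma~\ref{lem:search} to the current state.
 \If{it returns a point $(x,y)$}
  \State \textbf{output} the solution obtained from Lemmas~\ref{lem:rounding} and~\ref{lem:plan}, and stop.
 \EndIf
 \State Sample a client $u\sim w$ and a uniformly random rank $a\in[q]$.
 \State If $r_a^->0$, set $u_a:=u$ and $r_a:=r_a^-$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
With probability $n^{-o(1)}$, Algorithm~\ref{alg} reaches line~5 with a roundable solution.
\end{lemma}

Each step of the algorithm takes polynomial time. Hence Lemmas~\ref{lem:correct}, \ref{lem:rounding}, and~\ref{lem:plan} imply Theorem~\ref{thm:compressed}.

\section{Analysis of the enumeration procedure}\label{sec:enum}

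\subsection{Running time}

The closing system depends on the point that it is applied to. We therefore implement each iteration by round-or-cut.

\begin{proof}[Proof of Lemma~\ref{lem:search}]
Run the ellipsoid method on $Q(C)\cap\{\chi_j\le\gamma/4\ \forall j\}$. If a query point $(x,y)$ satisfies these explicit constraints, compute $Z=Z(y)$ and solve the closing system for $Z$. If it is feasible, return $(x,y)$. Otherwise, Farkas' lemma gives an inequality that $y$ violates and that holds for every vector satisfying this system. We use it as a cut. By Lemma~\ref{lem:valid}, $y^*$ satisfies it. We take the cut from a basic Farkas certificate, so its encoding length is polynomial in the input and does not depend on the query point.

Suppose that no point is returned. Then the ellipsoid method stops in polynomial time, and the explicit constraints together with the generated cuts have no solution \cite[Chapter~6]{GLS}. Let $Q'$ be the set of points of $Q(C)$ that satisfy these cuts. If $Q'$ is empty, then $C$ is not consistent, and we return any distribution. Otherwise, the LP
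\[
\min\{\nu:\ (x,y)\in Q',\ \chi_j(x)\le\nu\ \ \forall j\in P\}
\]
has polynomial size and value $\nu^*>\gamma/4$. Let $w_j$ be the multiplier of $\chi_j(x)\le\nu$ in an optimal dual solution. By strong duality, $w$ is a probability distribution and $\sum_jw_j\chi_j(x)\ge\nu^*$ on all of $Q'$. If $C$ is consistent, then $(x^*,y^*)\in Q'$, which proves (ii).
\end{proof}

\subsection{Correctness}

We first show that the critical radii provide enough precision.

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Fix a client $j$. Its thin triples with $d(i,j)\le r_a^-$ have total value at most $\chi_j(x)\le\gamma/4$. Let $\mathcal T$ be the set of its other thin triples. We show that their total value is below $\gamma/4$. We may assume $\mathcal T\neq\emptyset$.

Consider $(i,a,j)\in\mathcal T$. Since $r_a^-<d(i,j)\le\tau_1$, the radius $r_a$ is finite. By \eqref{eq:support} and consistency, $o_a$ and the entire support of $y_a$ lie within distance $2r_a$ of $i$. If $d(i,j)\ge r_a$, then $y_a(\Ball(j,3d(i,j)))=1$, and the triple would not be thin. Thus
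\[
r_a^-<d(i,j)<r_a\qquad\text{and}\qquad d(j,o_a)<3r_a .
\]

Let $d^*$ be the largest distance $d(i,j)$ of a triple in $\mathcal T$. We claim that $D_{ab}\le16d^*$ for any two triples $(i,a,j),(i',b,j)\in\mathcal T$. Assume $a\ne b$ and, by symmetry, $r_a\ge r_b$. Then $d(o_a,o_b)<6r_a\le6\tau_1$, so $D_{ab}<12r_a$. Hence $D_{ab}/16$ is a critical radius smaller than $r_a$. It follows that $D_{ab}/16\le r_a^-<d(i,j)\le d^*$, as claimed.

Now let $b$ be the rank of a triple that attains $d^*$, and apply \eqref{eq:together} with $r=16d^*$. By the claim, every triple of $\mathcal T$ appears on the left-hand side. The right-hand side is $y_b(\Ball(j,32d^*))$, which is below $\gamma/4$ because that triple is thin.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:correct}]
If $q=0$, the state is consistent and all exposures vanish, so the first iteration returns a point. Let $q\ge1$. The table is correct with probability $(\log n)^{-\Oh(q^2)}$, and in this case the initial state is consistent.

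Call a sample $(u,a)$ \emph{good} if $o_a$ serves $u$ and $d(u,o_a)\le r_a^-$. This forces $r_a^->0$. In a consistent state, a sample is good with probability at least $\gamma/(4q)$ by Lemma~\ref{lem:search}(ii). A good sample preserves consistency and moves $r_a$ to the next smaller critical radius. Since $|\mathcal R|\le q^2$, there can be at most $q^3$ good samples. Once no good sample is possible, case (ii) cannot occur.

So with probability at least $(\gamma/(4q))^{q^3}$, all samples are good and the algorithm obtains a point in a consistent state. This point is roundable by Lemma~\ref{lem:thin}. As $q\le(\log\log n)^3$, the overall probability is $2^{-\Oh((\log\log n)^{10})}=n^{-o(1)}$.
\end{proof}

\section{Rounding fractional solutions}\label{sec:round}

In this section, we prove Lemma~\ref{lem:rounding}. Fix a roundable solution $(x,y)$, its radii $\rho$, and $Z=Z(y)$.

\subsection{Choosing the facilities}

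\begin{lemma}\label{lem:select}
With probability at least $1/(k+1)$, we can efficiently find a set $S\subseteq F$ with $|S|\le k$, a map $\pi\colon F\to S$, and a set $P'\subseteq P$ with the following properties.
\begin{enumerate}
\item[(a)] We have $y(\pi^{-1}(i))=\Oh(1)$ for every $i\in S$.
\item[(b)] We have $d(j,\pi(i))\le81\max\{d(j,i),\rho(j)\}$ for all $j\in P\setminus P'$ and $i\in F$.
\item[(c)] We obtain an $\Oh(1)$-bounded plan on $S$ that gives coverage at least $1/64$ to each client of $P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\eta,z,\xi)$ solve the closing system. Let $m_c$ be the $\eta$-weight of the extra copies in $V_c$, and let $z'_c:=\min\{z_c,2\gamma\}\le1/8$. We claim that
\[
z_c-(1-\gamma/2)m_c\le z'_c .
\]
This is clear if $z'_c=z_c$ or $m_c>2$. In the remaining case, it follows from $1-z_c+m_c=y(V_c)\ge1-\gamma$. Summing over all cells and using $y(F)=k$ gives
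\begin{equation}\label{eq:count}
|Z|-\sum_cz'_c+\frac\gamma2\sum_cm_c\le k .
\end{equation}
Our aim is to close each center $c$ with probability at least $z'_c$, while opening at most $\gamma m_c/2$ further facilities in its cell in expectation. For $z_c>0$, we multiply all $\xi_{ec}$ by $z'_c/z_c$. Then (C3)--(C5) hold with $z'$ in place of $z$.

\medskip\noindent\emph{Step 1: Serving private clients from outside.}
Call an admissible pair $(e,c)$ \emph{light} if $\lambda_{ec}\le1$, and \emph{heavy} otherwise. We use two random trials, in which all choices are independent. Each trial creates \emph{tasks}. A task sits at a copy and serves certain amounts of private clients.

In a \emph{light trial}, each copy $e$ is proposed with probability $\eta_e/8$. A proposed copy picks each $c$ for which $(e,c)$ is light with probability $\xi_{ec}/(4\eta_e)$. It becomes a task if no other proposed copy shares a resource with it and the values $\lambda_{ec}$ of its picks sum to at most $2$. The task serves one unit of each private client of each pick.

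A copy $e$ is proposed and picks $c$ with probability $\xi_{ec}/32$. Conditioned on this, each of the following events has probability at most $1/4$:
\begin{itemize}
\item another copy in one of the two resources of $e$ is proposed, as $\eta(A)\le1$ for each resource;
\item the other picks of $e$ have total $\lambda$-value above $1$, by (C4) and Markov's inequality;
\item another copy picks $c$, by (C3).
\end{itemize}
The events that $e$ is the only copy to pick $c$ are disjoint for distinct $e$. So if the light pairs carry at least half of $\sum_e\xi_{ec}=z'_c$, then $P_c$ is served with probability at least $z'_c/256$.

In a \emph{heavy trial}, each center $c$ is activated with probability $z'_c$. An activated center proposes each of its heavy pairs $(e,c)$ with probability $\lambda_{ec}\xi_{ec}/(8z'_c)$, which is at most $1/8$ by (C5). A proposal becomes a task at $e$ if no other proposal uses a resource containing $e$. The task serves the amount $1/\lambda_{ec}$ of each client of $P_c$.

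Condition on the proposal of $(e,c)$. In a fixed resource, the expected number of other proposals by $c$ is at most $1/8$ by (C5). The expected number of proposals by other centers is at most $1/8$ by (C4). So the proposal becomes a task with probability at least $1/2$.

Suppose that the heavy pairs carry at least half of $z'_c>0$, and condition on the activation of $c$. Let $X$ be the amount that each client of $P_c$ receives. Then $\E X\ge1/32$. Moreover, $X$ is at most the total proposed amount. The latter is a sum of independent terms in $[0,1]$ with mean at most $1/8$, so $\E X^2\le1/4$. The Paley--Zygmund inequality yields
\[
\Pr[X\ge1/64]\ge\frac{(\E X)^2}{4\,\E X^2}\ge\frac1{1024}.
\]

We run $N:=8192$ independent trials of each kind. Call a center \emph{closable} if it has no private clients, or if each of them receives at least $1/64$ in total. Then
\begin{equation}\label{eq:closable}
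\Pr[c\text{ is closable}]\ge1-e^{-8z'_c}\ge4z'_c .
\end{equation}
Let $P'$ consist of the private clients of the closable centers.

Each resource holds at most $2N$ tasks. By (C4), the expected number of tasks at a copy $e$ is at most $N\eta_e/4$. By \eqref{eq:private}, a task at a copy of $(i,a)$ serves only clients within distance $3T_a$, and its amounts $u_j$ satisfy
\begin{equation}\label{eq:task}
\sum_ju_j\,\psi\bigl(d(i,j)/(3T_a)\bigr)\le2 .
\end{equation}

\medskip\noindent\emph{Step 2: Choosing hosts.}
Let $\mu_i$ be $y(\{i\})$ plus the number of tasks at facility $i$. Then $\mu_i\le1+4N$. Apply Lemma~\ref{lem:group} with $W:=64N$, and let $\pi_0(i)$ be the host of $i$.

Let $M_c$ be $m_c$ plus the number of tasks at extra copies in $V_c$. The first copies in $V_c$ form one resource, so $\mu(V_c)\le1+2N+M_c$. If $\mu(V_c)>W$, this implies $\mu(V_c)\le2M_c$. Thus $V_c$ has at most $1+4M_c/W$ hosts. In expectation, this is at most
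\[
1+\frac{4(1+N/4)}{64N}\,m_c\le1+\frac\gamma2\,m_c .
\]

\medskip\noindent\emph{Step 3: Closing centers.}
If $|Z|=1$, then $z_c=0$ by (C3), and we close nothing. Otherwise, we give each center a \emph{partner}. For each center $c_0$, list the centers whose nearest other center is $c_0$ as $c_1,c_2,\dots$, by nondecreasing distance from $c_0$. The partner of $c_t$ is $c_{t-1}$. Every center $c$ is within distance $2\Delta_c$ of its partner, and is the partner of at most two centers.

Flip a fair coin for each center. Close $c$ if it is closable, its coin shows heads, and the coin of its partner shows tails. In particular, the partner of a closed center is not closed. Let $S$ be the set of hosts that are not closed. Let $\pi(i)$ be the partner of $\pi_0(i)$ if $\pi_0(i)$ is closed, and $\pi_0(i)$ otherwise.

By \eqref{eq:closable}, each $c$ is closed with probability at least $z'_c$. Step~2 and \eqref{eq:count} now give $\E|S|\le k$. By Markov's inequality, $|S|\le k$ holds with probability at least $1/(k+1)$.

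\medskip
It remains to check the three properties. Each facility of $S$ receives at most three groups, so $\mu(\pi^{-1}(i))\le3W$. This proves (a).

For $j\notin P_c$, moving from $c$ to its partner increases the distance to $j$ by at most $2\Delta_c\le8d(j,c)$, that is, by a factor of at most $9$. Moreover,
\[
d(j,\pi_0(i))\le d(j,i)+4\rho(i)\le5d(j,i)+4\rho(j).
\]
A client outside $P'$ is not private to any closed center, so (b) follows.

For (c), move each task at a copy of $(i,a)$ to the pair $(\pi(i),\ell)$, where $\ell$ is the level of $a$. Suppose that it serves $j\in P_c$. Then $i\in V_{c'}$ for some $c'\ne c$. By Lemma~\ref{lem:group} and \eqref{eq:private},
\[
d(i,\pi_0(i))\le2d(i,c')\le2d(i,c)\le4d(i,j).
\]
As $j\notin P_{c'}$, we get $d(j,\pi(i))\le45\,d(i,j)$. Each pair receives at most $3W$ tasks, and each rank has at most $2N$ tasks. By \eqref{eq:task}, the resulting plan is $\Oh(1)$-bounded.
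\end{proof}

\subsection{Choosing the levels}

Let $\theta_\ell:=81\tau_\ell$. A \emph{star system} on a set $I$ of levels is a set of pairs $s=(i,\ell)\in S\times I$, called \emph{stars}. Each star has a weight $y_s>0$ and amounts $x_{sj}\in[0,y_s]$. We require $x_{sj}=0$ if $d(s,j)>\theta_\ell$, and
\begin{equation}\label{eq:stars}
\sum_jx_{sj}\,\psi\bigl(d(s,j)/\theta_\ell\bigr)\le y_s\quad\forall s,\qquad\qquad\sum_sx_{sj}\le1\quad\forall j .
\end{equation}
The distance between two stars is that between their facilities. Let $Y_\ell$ be the total weight of level $\ell$, and let $Y_{\le\ell}$ be that of the levels up to $\ell$.

For $\delta>0$ and a star $s$ of level $\ell$, let $\rho_\delta(s)$ be the smallest $r$ such that the stars of level at most $\ell$ within distance $r$ of $s$ have total weight at least $\delta$. If there is no such $r$, let $\rho_\delta(s):=\infty$.

\begin{lemma}\label{lem:pool}
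We can efficiently map each star $s$ with $\rho_\delta(s)<\infty$ to a star $p(s)$ of the same level with $d(s,p(s))\le4\rho_\delta(s)$. The image of $p$ contains at most $4Y_{\le\ell}/\delta$ stars of level $\ell$, and the stars mapped to $s'$ have total weight at most $\max\{\delta,y_{s'}\}$.
\end{lemma}
\begin{proof}
Fix a level $\ell$. Stars of weight above $\delta$ are mapped to themselves, and there are at most $Y_\ell/\delta$ of them. To the other stars with finite radius, apply Lemma~\ref{lem:group} with radii $\rho_\delta$ and $W=\delta$, and map each star to its host. The balls around the centers are disjoint, so there are at most $Y_{\le\ell}/\delta$ centers. Hence there are at most $3Y_{\le\ell}/\delta$ hosts.
\end{proof}

The next lemma lets one random sample work for all levels simultaneously. It follows the approach of \cite{CVZ,Udw}.

\begin{lemma}\label{lem:submod}
Let $G_1,\dots,G_m$ be monotone submodular functions on a common ground set, where $G_\ell$ has values in $[0,Y_\ell]$. We can efficiently find a set $O_0$ of at most $160m^2$ elements with the following property. If $O$ arises from $O_0$ by adding elements independently at random, then
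\[
\Pr\bigl[G_\ell(O)<\E G_\ell(O)-Y_\ell/4\bigr]\le\frac1{10m}\qquad\text{for every }\ell .
\]
\end{lemma}
\begin{proof}
Let $\varepsilon:=1/(160m)$. Starting from the empty set, add an element to $O_0$ as long as it increases some $G_\ell$ by more than $\varepsilon Y_\ell$. This happens at most $m/\varepsilon$ times.

By the Efron--Stein inequality \cite[Theorem~3.1]{BLM}, the variance of $G_\ell(O)$ is at most the expectation of $\sum_{s\in O\setminus O_0}(G_\ell(O)-G_\ell(O\setminus\{s\}))^2$. By submodularity, each of these differences is at most $\varepsilon Y_\ell$, and their sum is at most $Y_\ell$. So the variance is at most $\varepsilon Y_\ell^2$, and Chebyshev's inequality gives the claim.
\end{proof}

\begin{lemma}\label{lem:levels}
Consider a star system on $m$ levels with $y_s=\Oh(1)$ and $Y_{\le\ell}\le K_\ell$. Suppose that $m^2\log\log n=\Oh(K_\ell)$ for each of its levels $\ell$. With probability $(\log n)^{-\Oh(1)}$, we can efficiently find an $\Oh(1)$-bounded plan on $S$ in which each client $j$ has coverage at least $\sum_sx_{sj}-\gamma/8$.
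\end{lemma}

\begin{proof}
We build the plan in rounds $t=1,2,\dots$, each of which replaces the star system by a lighter one. Round $t$ uses the parameters
\[
\delta=\delta_t:=\frac{\gamma}{32t^2},\qquad R=R_t:=\frac{4\,(3/2)^t}{\delta_t}.
\]
Within a round, $Y_\ell$ refers to the weights at its beginning. \emph{Serving} an amount means adding it to the plan.

\medskip\noindent\emph{Step 1: Stars of large weight.}
Each star with $y_s\ge1/R$ serves its own amounts and is deleted. All remaining weights are below $1/R\le\delta$.

\medskip\noindent\emph{Step 2: Distant clients.}
Compute $\rho_\delta$ and the map $p$ of Lemma~\ref{lem:pool} for the remaining stars. Every amount $x_{sj}$ with $d(s,j)\ge\rho_\delta(s)/3$ is served by $p(s)$ and then set to zero. For these amounts, we have $d(p(s),j)\le13\,d(s,j)$. Afterwards,
\begin{equation}\label{eq:close}
x_{sj}>0\quad\text{implies}\quad d(s,j)<\rho_\delta(s)/3 .
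\end{equation}

\medskip\noindent\emph{Step 3: Heads and tails.}
For each client $j$, order its amounts by nondecreasing level. The first $2\delta$ units form its \emph{head}, and the rest form its \emph{tail}. If the total is at most $2\delta$, the tail is empty. This splits each amount as $x_{sj}=x^{\mathrm h}_{sj}+x^{\mathrm t}_{sj}$.

Let $|s|:=\sum_jx^{\mathrm t}_{sj}$. For stars $s,s'$ with $|s|>0$ and $d(s,s')\ge\rho_\delta(s)$, let $\sigma(s',s)$ be the number
\begin{equation}\label{eq:sigma}
\sum_j\frac{x^{\mathrm t}_{sj}}{|s|}\cdot\frac{x^{\mathrm h}_{s'j}}{y_{s'}}\ \in[0,1],
\end{equation}
rounded down to a multiple of $\delta/(2k)$. In all other cases, let $\sigma(s',s):=0$. The rounding only serves to keep the encoding lengths polynomial over all rounds.

Suppose that $x^{\mathrm t}_{sj}>0$. Then the head of $j$ has total amount $2\delta$, and it lies on stars whose level is at most that of $s$. Those at distance less than $\rho_\delta(s)$ from $s$ have total weight below $\delta$. Hence more than $\delta$ of the head lies on stars at distance at least $\rho_\delta(s)$. We average over $j$ and note that the total weight is at most $k$. This gives
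\begin{equation}\label{eq:help}
\sum_{s'}y_{s'}\,\sigma(s',s)\ge\delta/2\qquad\text{whenever }|s|>0 .
\end{equation}

\medskip\noindent\emph{Step 4: Taking over tails.}
We choose a set $O$ of stars as described below. Each $s'\in O$ serves its own tail amounts. In addition, it serves the amount $\sigma(s',s)\,x^{\mathrm t}_{sj'}$ for every star $s$ and every client $j'$.

Write $\sigma(O,s):=\sum_{s'\in O}\sigma(s',s)$. The next system consists of the stars $s\notin O$ with $|s|>0$ and $\sigma(O,s)<1$. Their new weights and amounts are
\[
(1-\sigma(O,s))\,y_s\qquad\text{and}\qquad(1-\sigma(O,s))\,x^{\mathrm t}_{sj}.
\]
This is again a star system. Only the heads are discarded. Thus, for each client, the sum of its coverage and its remaining amounts drops by at most $2\delta$ in this round.

Let us bound what a star $s'\in O$ of level $\ell$ takes over. Suppose that $\sigma(s',s)>0$ and that $j,j'$ both have positive tail amounts at $s$. By \eqref{eq:close}, both are within distance $d(s,s')/3$ of $s$, so $d(s',j')\le2d(s',j)$. In particular, every client that $s'$ takes over lies within distance $2\theta_\ell$ of it. Substituting \eqref{eq:sigma} and using \eqref{eq:stars}, we obtain
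\begin{equation}\label{eq:takeover}
\begin{aligned}
\sum_{s,j'}\sigma(s',s)\,x^{\mathrm t}_{sj'}\,\psi\Bigl(\frac{d(s',j')}{2\theta_\ell}\Bigr)
&\le\sum_{s:|s|>0}\ \sum_{j,j'}\frac{x^{\mathrm t}_{sj}\,x^{\mathrm t}_{sj'}}{|s|}\cdot\frac{x^{\mathrm h}_{s'j}}{y_{s'}}\,\psi\Bigl(\frac{d(s',j)}{\theta_\ell}\Bigr)\\
&=\sum_j\frac{x^{\mathrm h}_{s'j}}{y_{s'}}\,\psi\Bigl(\frac{d(s',j)}{\theta_\ell}\Bigr)\sum_sx^{\mathrm t}_{sj}\ \le\ 1 .
\end{aligned}
\end{equation}

\medskip\noindent\emph{The choice of $O$.}
For each level $\ell$, define
\[
G_\ell(O):=\sum_sy_s\min\{1,\sigma(O,s)\},\qquad U_\ell:=\sum_sy_s-G_\ell(O),
\]
where both sums range over the stars of level $\ell$ with $|s|>0$. The function $G_\ell$ is monotone and submodular, and $U_\ell$ bounds the new weight of level $\ell$. Take the set $O_0$ from Lemma~\ref{lem:submod}, and add each star $s'$ independently with probability $Ry_{s'}<1$.

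We have $1-\min\{1,\sigma(O,s)\}\le\prod_{s'\in O}(1-\sigma(s',s))$. By \eqref{eq:help}, the expectation of this product is at most $e^{-R\delta/2}$. So $\E U_\ell\le e^{-R\delta/2}Y_\ell\le Y_\ell/4$. For a fixed level, each of the following statements therefore fails with probability at most $1/(10m)$:
\begin{itemize}
\item $U_\ell\le Y_\ell/2$, by Lemma~\ref{lem:submod};
\item $U_\ell\le10m\,e^{-R\delta/2}\,Y_\ell$, by Markov's inequality;
\item at most $2RY_\ell+10m$ stars of level $\ell$ are sampled, by Chebyshev's inequality.
\end{itemize}
With probability at least $1/2$, all of them hold for all levels. In this case, we call the round \emph{successful}.

\medskip\noindent\emph{Summing over the rounds.}
After a successful round $t$, the total weight is at most $10mk\exp(-2(3/2)^t)$. We stop after $t^*=\Oh(\log\log n)$ rounds, when this is at most $\gamma/64$. All rounds are successful with probability at least $2^{-t^*}=(\log n)^{-\Oh(1)}$, and we assume this from now on. The remaining amounts of a client sum to at most the remaining weight. So each client loses at most $\gamma/64+\sum_t2\delta_t\le\gamma/8$.

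At the beginning of round $t$, we have $Y_{\le\ell}\le2^{1-t}K_\ell$. The number of pairs of level $\ell$ that serve clients in this round is at most
\[
RY_\ell+\frac{4Y_{\le\ell}}{\delta}+2RY_\ell+10m+160m^2=\Oh\bigl(t^2(3/4)^tK_\ell+m^2\bigr).
\]
The sum over all rounds is $\Oh(K_\ell+m^2\log\log n)=\Oh(K_\ell)$.

Finally, fix a pair $s$ of level $\ell$. All clients that it serves lie within distance $13\theta_\ell$. Consider the sum $\sum_ju_{sj}\psi(d(s,j)/(13\theta_\ell))$ over its amounts in the plan. The pair serves clients in Step~1 or Step~4 at most once, because it is deleted afterwards. By \eqref{eq:stars} and \eqref{eq:takeover}, this contributes at most $y_s+1=\Oh(1)$. By \eqref{eq:stars} and Lemma~\ref{lem:pool}, Step~2 of round $t$ contributes at most $\delta_t$, and $\sum_t\delta_t<1$. Hence the plan is $\Oh(1)$-bounded.
\end{proof}

We can now combine the two stages.

\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
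Apply Lemma~\ref{lem:select}. Its plan takes care of $P'$. For $j\notin P'$, we \emph{keep} the triples $(i,a,j)$ with $x_{iaj}>0$ that are not thin and have $d(i,j)\ge\rho(j)$. The facilities at distance less than $\rho(j)$ from $j$ have total $y$-value below $1-\gamma$. So the kept triples of $j$ have total value at least $\gamma/2$. By Lemma~\ref{lem:select}(b), each of them satisfies $d(j,\pi(i))\le81\,d(i,j)$.

For $s=(i',\ell)\in S\times[L]$, let $y_s$ be the sum of $y_{ia}$ over all $i\in\pi^{-1}(i')$ and all ranks $a$ of level $\ell$. Let $x_{sj}$ be the corresponding sum of $x_{iaj}$ over the kept triples. The pairs of positive weight form a star system with $y_s=\Oh(1)$ and $Y_{\le\ell}=K_\ell$. We split its levels into three intervals.

For the large levels, apply Lemma~\ref{lem:pool} with $\delta=\gamma/4$, and let $p(s)$ serve all amounts of $s$. Consider a kept triple $(i,a,j)$ that contributes to $s$. Since it is not thin, rank $a$ has weight at least $\delta$ within distance $32\,d(i,j)$ of $j$. By Lemma~\ref{lem:select}(b), the map $\pi$ keeps this weight within distance $81\cdot32\,d(i,j)$ of $j$. Thus $\rho_\delta(s)\le81\cdot33\,d(i,j)$. So $p(s)$ is defined and $d(p(s),j)=\Oh(d(i,j))$. Each star receives weight $\Oh(1)$, and $\Oh(K_\ell)$ stars of level $\ell$ are used. By the constraints of \eqref{eq:lp}, this plan is $\Oh(1)$-bounded.

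The second interval consists of the levels with $(\log\log n)^3<K_\ell\le(\log n)^3$, and the third of those with $K_\ell>(\log n)^3$. By \eqref{eq:geo}, they contain $\Oh(\log\log n)$ and $\Oh(\log n)$ levels, respectively. So Lemma~\ref{lem:levels} applies to the stars of each interval separately.

The sum of the four plans is $\Oh(1)$-bounded. Each client outside $P'$ has coverage at least $\gamma/2-2\cdot\gamma/8=1/64$. All steps succeed with probability at least $(k+1)^{-1}(\log n)^{-\Oh(1)}$.
\end{proof}

\section*{Origin of the results and use of AI}

This paper was written by an AI system, starting from \cite{BP}. The idea of sampling clients from an LP dual in order to find the large parts of an optimum solution is taken from that work. Its authors were not involved in the present paper.

\appendix

\section{Compression and the proof of the main theorem}\label{app:reduction}

For $v\in\mathbb{R}^k_{\ge0}$ and a positive integer $b$, we have
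\begin{equation}\label{eq:repeat}
g\bigl((v_{\lceil a/b\rceil})_{a\in[k]}\bigr)\le b\cdot g(v).
\end{equation}
Indeed, splitting the indices by their residue modulo $b$ gives $b$ vectors, each of which is dominated by a permutation of $v$.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Fix an optimum solution, and pad it with empty clusters so that it has $k$ facilities. Guess the largest distance between a client and its facility in this solution, and scale the metric so that this distance equals $nk$. Then $\OPT\ge nk\cdot g(1,0,\dots,0)\ge n\cdot g(1,\dots,1)$.

Add $1$ to all distances between distinct points. Since $f(v)\le\|v\|_1$, each cluster cost grows by at most $n$. So the new sorted costs $c_1\ge\dots\ge c_k$ satisfy $g(c)\le2\,\OPT$ and $c_1\le2n^3$.

For a rank $a$, let $a':=2^{\lfloor\log a\rfloor}\ge\lceil a/2\rceil$. Let $T_a$ be $\max\{1,c_{a'}\}$ rounded up to a power of two. Then $c_a\le T_a\le2c_{\lceil a/2\rceil}+1$. The instance is therefore feasible, and \eqref{eq:repeat} gives $g(T)\le4g(c)+g(1,\dots,1)\le9\,\OPT$.

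The vector $T$ is determined by a nonincreasing sequence of $\Oh(\log n)$ exponents from a range of size $\Oh(\log n)$. There are $2^{\Oh(\log n)}$ such sequences, and we list all of them for each guess of the largest distance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A solution of value zero exists if and only if the clients occupy at most $k$ locations, each of which contains a facility. We check this first. Otherwise, we run the algorithm of Theorem~\ref{thm:compressed} on each instance from Lemma~\ref{lem:reduction}. Polynomially many repetitions reduce the failure probability to $2^{-n}$. We evaluate all solutions in the original metric and return the best one, or an arbitrary solution if none was found.
\end{proof}

\section{From plans to solutions}\label{app:plans}

We use the rounding theorem of Lenstra, Shmoys, and Tardos \cite{LST}. Suppose that jobs are assigned fractionally to machines, every machine has load at most $H$, and all processing times in the support are at most $1$. Then one can efficiently find an integral assignment within the support in which every machine has load at most $H+1$.

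\begin{proof}[Proof of Lemma~\ref{lem:plan}]
Let the plan be $\beta$-bounded, where $\beta$ is an integer constant. Scale the amounts of each client so that they sum to one. Regard the active pairs $s=(i,\ell)$ as machines, with processing times $\psi(d(s,j)/(\beta\tau_\ell))$. The rounding theorem gives an integral assignment with loads at most $64\beta+1$. So the clients assigned to $(i,\ell)$ have inner norm at most $B\tau_\ell$, where $B:=(64\beta+1)\beta$.

For a facility $i$ in use, let $\ell(i)$ be the smallest level of its active pairs. By the triangle inequality for $f$ and by \eqref{eq:geo}, the cost of $i$ is at most $2B\tau_{\ell(i)}$.

Sort the facilities in use by nondecreasing $\ell(i)$. If the $a$-th one has $\ell(i)=\ell$, then $a\le3\beta K_\ell$ by \eqref{eq:geo}. This means $\tau_\ell\le T_{\lceil a/(3\beta)\rceil}$. By \eqref{eq:repeat}, the objective is at most $6\beta B\cdot g(T)$.
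\end{proof}

\section{Top norms and \texorpdfstring{$\ell_p$}{lp} norms}\label{app:norms}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In each case, we give a rational piecewise linear convex function $\psi$ whose Orlicz norm $f_\psi$ is within a constant factor of the inner norm. The corollary then follows from Theorem~\ref{thm:main}, after rescaling the argument of $\psi$.

For the top-$t$ norm, let $\psi(r):=\max\{0,r-1/t\}$. If $\mathrm{top}_t(v)\le1$, then at most $t$ entries exceed $1/t$, so $\sum_j\psi(v_j)\le1$. Conversely, $\mathrm{top}_t(v)\le1+\sum_j\psi(v_j)$. Thus $f_\psi\le\mathrm{top}_t\le2f_\psi$. The case $t=1$ is $\ell_\infty$.

For $1\le p<\infty$ and $h=0,\dots,\lceil\log n\rceil$, choose a rational $b_h\in[2^{-h/p},2\cdot2^{-h/p}]$, and let
\[
\psi(r):=\max_h\,2^{-h}\max\{0,r/b_h-1\}.
\]
Then $\psi(r)\le r^p$. Conversely, $\psi(r)\le1$ implies $r\le4$. If $(r/4)^p$ lies in $[2^{-h},2^{1-h}]$ for one of these $h$, then $r\ge2b_h$ and hence $\psi(r)\ge2^{-h}$. Otherwise, $(r/4)^p<1/n$. So $(r/4)^p\le2\psi(r)+1/n$ for all $r\le4$. It follows that $f_\psi(v)\le\|v\|_p\le12f_\psi(v)$.
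\end{proof}

\end{document}
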